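# Stable Matching with Fewer Comparisons than Sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sorting the preference lists in a market with $n$ men and $n$ women takes $\Theta(n^2\log n)$ pairwise comparisons. We show that the deferred acceptance outcome can be found with asymptotically fewer. At every preference profile, a zero-error randomized algorithm finds it with $O(n^2\log n\cdot\log\log\log n/\log\log n)$ comparisons in expectation. The same number suffices to decide, with bounded error, whether a roommates market has a stable matching. This answers the questions of Gonczarowski, Nisan, Ostrovsky and Rosenbaum (2019) and of Rosenbaum (2025) on whether $o(n^2\log n)$ queries can suffice.

## 1 Introduction

A matching clearinghouse usually begins by asking each participant for a ranking. Forming a ranking is costly, since comparing two schools or two employers may take visits or interviews. The clearinghouse could instead ask for one comparison at a time and stop once it knows the outcome. We study how many comparisons it needs.

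With $n$ agents on each side, $O(n^2)$ comparisons verify that a given matching is stable, and $O(n^2\log n)$ comparisons sort all the lists. The deferred acceptance algorithm of Gale and Shapley (1962) also reads $\Theta(n^2\log n)$ bits in the worst case. Gonczarowski et al. (2019) prove a lower bound of $\Omega(n^2)$ and pose the number of comparisons needed as their Open Problem 1.1. They write:

> "An even slightly sublinear algorithm would therefore be interesting. We indeed do not have any $o(n^2\log n)$ algorithm, even randomized and even in the strong two-party communication model…"

We give such an algorithm in the comparison model, the weakest model they consider. It always returns the man-optimal stable matching, and it makes no assumption on preferences (Theorem 1).

We then turn to roommates markets, where a stable matching need not exist. Rosenbaum (2025) asks whether deciding existence requires $\Omega(n^2\log n)$ Boolean queries. We show that for randomized algorithms it does not, even if all queries are comparisons (Theorem 2).

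Our results do not determine the exact number of comparisons: a gap to $\Omega(n^2)$ remains. We also count only queries, and make no claim about running time.

Both theorems come from one elicitation procedure (Proposition 1). Consider two hypothetical markets that agree with all the answers so far. Their stable matchings *clash* if one uses a pair that has not been sorted and that might block the other. The procedure makes clashes rare, and this nearly determines the outcome.

The procedure first locates every pair roughly in both agents' lists. Pairs whose location was predictable can be sorted cheaply, and the remaining pairs form no small dense cluster. A counting identity then lets us group the frequently matched pairs into clusters that few stable matchings pass through. The clusters must be large, so there are few of them, and two matchings seldom pass through the same one.

Section 2 reviews earlier work, and Section 3 sets up the model. Sections 4 and 5 treat marriage and roommates markets. Section 6 proves Proposition 1, and Section 7 concludes. The proofs of three lemmas are deferred to the Appendix.

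## 2 Related Literature

Knuth (1976) asked whether the worst case of deferred acceptance can be improved. Quadratic lower bounds were proved by Ng and Hirschberg (1990), Segal (2007) and Gonczarowski et al. (2019), the last for randomized two-party communication. Chou and Lu (2010) show that deterministic algorithms that probe single bits of the lists need $\Theta(n^2\log n)$ probes. For roommates, the algorithm of Irving (1985) uses $\Theta(n^2\log n)$ Boolean queries, and Rosenbaum (2025) proves that $\Omega(n^2)$ are necessary.

A second strand obtains large savings under distributional assumptions (Wilson, 1972; Ashlagi et al., 2020). Other work changes the feedback, as in learning from blocking pairs (Bei, Chen and Zhang, 2013), or the benchmark, as in competitive querying with one side known (Bampis et al., 2024). Here both sides are unknown and the guarantee is for the worst case.

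Several of our tools are borrowed. We pass to a prior by the minimax principle of Yao (1977), and we search under that prior in the spirit of Fredman (1976). Conflicts between certificates, and the querying of variables that are likely to matter, appear in Blum and Impagliazzo (1987) and Impagliazzo and Rudich (1989). Our partitions by random samples resemble those of Clarkson and Shor (1989). The counting identity is a local form of the opposition of interests between the two sides (Knuth, 1976; Gale and Sotomayor, 1985). We also use improvement cycles (Gusfield and Irving, 1989; Erdil and Ergin, 2008), and the stable partitions and parity argument of Tan (1991).

## 3 A Model of Elicitation

### 3.1 Preliminaries

There are $n$ men and $n$ women. A **profile** $X$ gives each agent a strict ranking of the other side. An **edge** is a man–woman pair. It blocks a matching if both its agents prefer it to their assignments, where being unmatched is worst. A matching is stable if no edge blocks it. We write $\mu_X$ for the man-optimal stable matching.

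A **comparison** asks one agent which of two partners he or she prefers. Logarithms are binary, and $n$ is large. Put
$$S=2^{\lceil 20\log n\,\cdot\,\log\log\log n/\log\log n\rceil},\qquad \varepsilon=\frac{\log S}{\log n},\qquad \Lambda=2^{\sqrt{\log n}}.$$
Every fixed power of $\log n$ is $o(\Lambda)$, and every fixed power of $\Lambda$ is $o(S)$. Our target is $O(n^2\log S)$ comparisons.

There are finitely many profiles, and finitely many decision trees that never repeat a query. By the minimax theorem, it therefore suffices to design an algorithm for each **prior** over profiles. The **posterior** is the prior conditioned on the answers so far.

### 3.2 Locating the Edges

Order the edges at a man from best to worst, and the edges at a woman from *worst to best*. An edge then blocks a perfect matching exactly when it is earlier than the man's matched edge and later than the woman's.

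The algorithm keeps a sorted list of the **open** edges at each agent. Opening an edge means inserting it at both ends, which costs $O(\log n)$ comparisons. The other edges are **closed**. To **give up** is to open every edge. The algorithm gives up if it receives an answer of posterior probability zero.

At the start, each edge independently becomes a **marker** with probability $1/\Lambda$, and the markers are opened. The **label** $r_v(e)$ is the number of markers at agent $v$ that are strictly earlier than $e$. One comparison with a marker tests a label against a threshold. An **$\ell$-block** is a set of labels $\{j\ell,\dots,(j+1)\ell-1\}$, and an **$\ell$-slot** is an agent together with an $\ell$-block.

**Lemma 1.** *For every prior, $O(n^2\log S)$ expected comparisons suffice to achieve the following. Each closed edge $e=(m,w)$ has a known **class** $\ell$, a power of two with $S\le\ell<n$, and known $(\ell/S)$-blocks $I_e\ni r_m(e)$ and $J_e\ni r_w(e)$. Moreover, for every $\ell$:*

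*(a) at most $\Lambda^2\ell/S$ closed edges of class $\ell$ have the same block at the same agent;*

*(b) any $\sigma$ of the $\ell$-slots contain both ends of at most $2\sigma^2/S+10\sigma\log n$ closed edges of class $\ell$.*

### 3.3 Scenarios and Clashes

A **scenario** $a$ is a profile consistent with the answers, together with a matching of one of two kinds:

- a stable matching; or
- a matching that leaves some man $m$ unmatched and is stable once some edge $e^*$ at $m$, and all later edges at $m$, are deleted.

In the second case exactly one man and one woman are unmatched. Let $r_v(a)$ be the label of $v$'s edge in $a$. For the unmatched man use the label of $e^*$, and for the unmatched woman use $-1$.

Write $r>I$ if $r$ exceeds every member of $I$, and similarly $r<I$. Stability gives, for every scenario $a$ and closed edge $e=(m,w)$,
$$r_m(a)>I_e\quad\Longrightarrow\quad r_w(a)\ge\min J_e.\tag{1}$$

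**Definition 1.** Scenario $a$ **reaches** the closed edge $e=(m,w)$ if $r_m(a)\ge\min I_e$. It **awaits** $e$ if $r_w(a)\le\max J_e$. Two scenarios **clash** if one contains a closed edge that the other both reaches and awaits.

A **scenario rule** assigns to each profile a lottery over its scenarios. Let $P$ be the law of the scenario when the profile is drawn from the current posterior. A closed edge $e=(m,w)$ of class $\ell$ is **heavy** if
$$P\big(r_m(a)\in I_e\text{ or }r_w(a)\in J_e\big)>\theta_e:=\frac{\Lambda^4\ell}{nS}.$$
By (1), an edge that is not heavy is both reached and awaited with probability at most $\theta_e$.

**Proposition 1.** *For every prior and scenario rule, there is a procedure with $O(n^2\log S)$ expected comparisons after which no closed edge is heavy, and two independent scenarios from $P$ clash with probability at most $1/\Lambda$. This remains true if further edges are opened for free along the way.*

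To compare scenarios from different profiles, we put them on a common axis. At each agent, the $j$-th open edge has **position** $4j$. A closed edge preceded by exactly $j$ open edges has position $4j+2$.

Give each scenario an independent uniform tie-breaker $\tau\in(0,1)$. Its **time** $t_v(a)$ is $\tau$ plus the position of $v$'s edge. For the unmatched man it is $\tau-1$ plus the position of $e^*$, and for the unmatched woman it is $\tau$. We ignore equal tie-breakers, which have probability zero.

An edge $(m,w)$ of $b$ **objects to** $a$ if $t_m(b)<t_m(a)$ and $t_w(b)>t_w(a)$.

**Lemma 2.** *If $r_v(a)<r_v(b)$, then $t_v(a)<t_v(b)$. If an edge $e$ of $b$ objects to $a$, then $e$ is closed, and $a$ reaches and awaits it.*

*Proof.* Markers are open, so a larger label means a position larger by at least $2$. This gives the first statement, which gives the second when $e$ is closed.

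An open $e$ has the same positions in both profiles. It cannot belong to $a$, since the tie-breakers would then order both ends alike. The two inequalities would therefore say that $e$ is present in $a$'s market and blocks $a$. ∎

## 4 Marriage Markets

**Theorem 1.** *There is a randomized algorithm that always returns the man-optimal stable matching and, at every profile, makes*
$$O\!\left(n^2\log n\cdot\frac{\log\log\log n}{\log\log n}\right)$$
*comparisons in expectation.*

Proposition 1 will supply a nearly correct guess. The next lemma repairs it.

**Lemma 3.** *Given a perfect matching that differs from $\mu_X$ for $k$ men, one can find $\mu_X$ with $O(n^2+kn\log n)$ comparisons, without knowing $k$.*

*Proof of Theorem 1.* For a man $m$, delete his edge in $\mu_X$ and all his later edges. Let $\mu_X^m$ be a stable matching of the resulting market. It leaves $m$ unmatched, since otherwise it would be stable at $X$ and better for $m$ than $\mu_X$. Apply Proposition 1 to the rule that picks $\mu_X$ with probability $1/2$ and each $\mu_X^m$ with probability $1/(2n)$.

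**Claim.** If $m$'s edge in $\mu_Y$ has a smaller position than his edge in $\mu_X$, then $a=\mu_X^m$ and $b=\mu_Y$ clash.

Suppose not. By Lemma 2, no edge of either scenario objects to the other. Let $M_0$ and $W_0$ be the men and the women with $t_v(b)<t_v(a)$. Then $m\in M_0$, and $b$ matches $M_0$ into $W_0$. Every woman in $W_0$ is matched in $a$, and $a$ matches $W_0$ into $M_0\setminus\{m\}$. Thus $|M_0|\le|W_0|\le|M_0|-1$, a contradiction that proves the claim.

Let $X$ be the true profile, and draw $Y$ from the final posterior. Given the answers, $X$ and $Y$ are independent and identically distributed. By the claim and symmetry, the two edges of a uniformly random man $m$ have different positions with probability at most $8/\Lambda$.

If the edges differ but have the same position, both are closed and have the same label. Then $r_m(\mu_X)\in I_e$, where $e$ is $m$'s edge in $\mu_Y$. No edge is heavy, so this has probability at most $2\Lambda^4/S$.

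Hence $\mu_Y$ and $\mu_X$ differ for at most $9n/\Lambda$ men in expectation. Lemma 3 recovers $\mu_X$ with $O(n^2)$ further expected comparisons. ∎

## 5 Roommates Markets

Now there is an even number $n$ of agents, and each ranks all the others. A profile is **solvable** if it has a stable matching.

**Theorem 2.** *A randomized algorithm decides solvability with error probability at most $1/3$, using $O(n^2\log n\cdot\log\log\log n/\log\log n)$ comparisons at every profile.*

Let each agent rank herself last. Tan (1991) proves that every profile has a **stable partition**, that is, a permutation $\pi$ with two properties:

- every $u$ weakly prefers her successor $\pi(u)$ to her predecessor $\pi^{-1}(u)$;
- no two agents strictly prefer each other to their predecessors.

If all cycles of $\pi$ are even, taking alternate pairs gives a stable matching. So at an unsolvable profile $\pi$ has an odd cycle.

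*Proof of Theorem 2.* Form a marriage market with a male and a female copy of each agent, both with her ranking. Keep one sorted list per roommate, so that opening $(u,v)$ opens $(v,u)$ for free. Open the edges $(u,u)$ at the start.

For each profile fix a stable partition $\pi$, taking a stable matching if there is one. Orient each cycle by an independent fair coin, and match each male copy to the next female copy along the orientation. Every copy does at least as well as with her predecessor, so this marriage is stable. Apply Proposition 1 to this rule.

**Claim.** If $X$ is unsolvable and $Y$ is solvable, their scenarios clash with probability at least $1/2$.

Let $\pi$ and $\nu$ be the partitions fixed for $X$ and $Y$. Form a multigraph from their pairs, identifying a common pair only if it is open. Each roommate ranks her edges by their places among the open edges. She breaks ties between edges of $\pi$ as in $X$, and other ties in favor of $\pi$. As in Lemma 2, an edge of one scenario that blocks the other under these rankings gives a clash.

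Suppose the claim fails. Then no edge of $\pi$ blocks $\nu$, since that would give a clash under every orientation. Let $B$ be the agents who strictly prefer their $\nu$-edge to their successor edge. Let $W$ be those who strictly prefer their predecessor edge to their $\nu$-edge. These sets are disjoint. The predecessor of a member of $W$ lies in $B$, so each cycle has at least as many members of $B$ as of $W$.

If $u\in B$, then $v=\nu(u)$ lies in $W$. Otherwise, under every orientation, the copy of $v$ that holds her predecessor edge blocks with the opposite copy of $u$. Thus $|B|\le|W|$. It follows that $\nu(B)=W$, and that each cycle has equally many members of $B$ and $W$.

An odd cycle therefore has an odd number of members outside $B\cup W$. One of them, $u$, is matched by $\nu$ to some $v\notin B\cup W$ in another cycle. Both strictly prefer this edge to their predecessor edges. They block whenever their two cycles receive opposite orientations, which has probability $1/2$. This contradiction proves the claim.

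Let $x$ be the final posterior probability of solvability. The claim gives $x(1-x)\le1/\Lambda$, so the likelier answer is wrong with probability at most $2/\Lambda$. Stopping at ten times the expected cost bound adds at most $1/10$ to the error. The minimax theorem completes the proof. ∎

## 6 Making Clashes Rare

Bounding the expected number of edges that cause a clash is not enough, because rare pairs of scenarios may clash at many edges. We record such pairs in a tree and account for them separately.

A scenario is **quiet** on a set of closed edges if it reaches none of them or awaits none of them.

**Definition 2.** A **cover** of a set of closed edges is a rooted tree in which each edge $e$ is attached to a node $c(e)$. Let $E_c$ be the edges attached at or below $c$. Each node has a set $\mathcal B_c$ of scenarios, split into **owners** $\mathcal O_c$ and non-owners $\mathcal A_c$, such that:

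1. at the root, $\mathcal B_c$ contains every scenario;
2. if $c'$ is a child of $c$, then $\mathcal B_{c'}\subseteq\mathcal A_c$, and every scenario in $\mathcal A_c\setminus\mathcal B_{c'}$ is quiet on $E_{c'}$.

The **weight** and the **leak** of the cover are, respectively,
$$\sum_cP(\mathcal O_c)P(\mathcal B_c)\qquad\text{and}\qquad\sum_e\theta_e\,P\big(e\in b,\ b\in\mathcal A_{c(e)}\big).$$

A scenario that is not quiet on $E_c$ either lies in $\mathcal B_c$ or owns a proper ancestor of $c$. Say that $c$ **ties** $a$ and $b$ if both lie in $\mathcal B_c$ and at least one owns $c$.

Suppose $b$ contains $e$, and $a$ reaches and awaits $e$. Neither is quiet on any set containing $e$. So the first node on the path to $c(e)$ that either of them owns ties them. If there is no such node, then $b\in\mathcal A_{c(e)}$, and we say that $(a,b,e)$ **leaks**.

When no edge is heavy, the expected number of edges $e$ for which $(a,b,e)$ leaks is at most the leak. For a cover of all closed edges, this gives
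$$\Pr(\text{clash})\le2\cdot\text{weight}+2\cdot\text{leak}.\tag{2}$$

The main lemma trades weight for leak. It makes no comparisons.

**Lemma 4.** *Suppose no closed edge is heavy. Suppose the closed edges have a cover of weight at most $\delta$ and leak at most $z$, where $S^{-1/4}\le\delta\le2^{-(\log n)^{3/4}}$. Then all but $n^2/\Lambda$ of them have a cover with at most $\log n$ levels, weight at most $\Lambda^9\delta^{\varepsilon/800}$, and leak at most $\Lambda^4(1+z)/\sqrt S$.*

*Proof of Proposition 1.* Apply Lemma 1. From then on, open any edge that becomes heavy.

The posterior probability of a fixed event is a martingale. By Lemma 1(a), the probabilities in the definition of heaviness initially sum to at most $2n\Lambda^2\ell/S$ over class $\ell$. Doob's maximal inequality bounds the expected number of edges of that class that ever become heavy by $2n^2/\Lambda^2$.

Put $G=\lceil3/\varepsilon\rceil+1$, and define
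$$\delta_0=S^{-1/4},\quad\delta_{g+1}=\delta_g^{\varepsilon/1600},\qquad z_0=n,\quad z_{g+1}=(1+z_g)S^{-1/3}.$$
Then $z_G\le3S^{-1/3}$. Also $(\varepsilon/1600)^G=(\log n)^{-3/20+o(1)}$, so $\delta_g\le2^{-(\log n)^{3/4}}$ for all $g\le G$.

After $g$ rounds, the closed edges will have a cover of weight at most $\delta_g$ and leak at most $z_g$. For $g=0$, take a single node with no owners. A round proceeds as follows.

1. Apply Lemma 4. Let $P_0$ be the law $P$ at this moment.
2. Open the edges that the new cover omits.
3. While some edge is heavy, or some node has $P(\mathcal B_c)>\Lambda P_0(\mathcal B_c)$ and a closed edge in $E_c$, open that edge.
4. Remove the open edges from the cover, and delete the nodes with $E_c$ empty.

The weight is now at most $\Lambda\sum_cP(\mathcal O_c)P_0(\mathcal B_c)$. By the martingale property and Markov's inequality, with probability at least $1-2/\Lambda$,
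$$\text{weight}\le\Lambda^{11}\delta_g^{\varepsilon/800}\le\delta_{g+1},\qquad\text{leak}\le\Lambda^5(1+z_g)/\sqrt S\le z_{g+1}.$$
If either bound fails, give up.

By Doob's inequality, each node crosses its threshold in step 3 with probability at most $1/\Lambda$. All rounds together, including the risk of giving up, thus open $O(Gn^2\log n/\Lambda)$ edges in expectation. They cost $o(n^2)$ comparisons.

After round $G$, (2) bounds the clash probability by $2\delta_G+2z_G\le1/\Lambda$. After giving up there are no clashes. Additional openings only remove closed edges and do not affect these martingale arguments. ∎

## 7 Concluding Remarks

A clearinghouse can compute the deferred acceptance outcome exactly with a vanishing fraction of the comparisons needed to sort the lists. The saving is small, and it appears only in extremely large markets.

Apart from Lemma 1, the marriage algorithm uses $O(n^2)$ comparisons. The size of $S$ is forced by the growth of the weight in Lemma 4, so that lemma is the place to seek a better bound. We do not know whether $O(n^2)$ comparisons suffice. Nor do we know whether $o(n^2\log n)$ can be reached deterministically, or in polynomial time.

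## References

Ashlagi, I., M. Braverman, Y. Kanoria, and P. Shi (2020): "Clearing Matching Markets Efficiently: Informative Signals and Match Recommendations," *Management Science*, 66.

Bampis, E., K. Dogeas, T. Erlebach, N. Megow, J. Schlöter, and A. Trehan (2024): "Competitive Query Minimization for Stable Matching with One-Sided Uncertainty," arXiv:2407.10170.

Bei, X., N. Chen, and S. Zhang (2013): "On the Complexity of Trial and Error," *STOC*.

Blum, M. and R. Impagliazzo (1987): "Generic Oracles and Oracle Classes," *FOCS*.

Chou, J.-H. and C.-J. Lu (2010): "Communication Requirements for Stable Marriages," *CIAC*.

Clarkson, K. L. and P. W. Shor (1989): "Applications of Random Sampling in Computational Geometry, II," *Discrete & Computational Geometry*, 4.

Erdil, A. and H. Ergin (2008): "What's the Matter with Tie-Breaking? Improving Efficiency in School Choice," *American Economic Review*, 98.

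Fredman, M. L. (1976): "How Good Is the Information Theory Bound in Sorting?" *Theoretical Computer Science*, 1.

Gale, D. and L. S. Shapley (1962): "College Admissions and the Stability of Marriage," *American Mathematical Monthly*, 69.

Gale, D. and M. Sotomayor (1985): "Some Remarks on the Stable Matching Problem," *Discrete Applied Mathematics*, 11.

Gonczarowski, Y. A., N. Nisan, R. Ostrovsky, and W. Rosenbaum (2019): "A Stable Marriage Requires Communication," *Games and Economic Behavior*, 118. Numbering follows arXiv:1405.7709.

Gusfield, D. and R. W. Irving (1989): *The Stable Marriage Problem: Structure and Algorithms*, MIT Press.

Impagliazzo, R. and S. Rudich (1989): "Limits on the Provable Consequences of One-Way Permutations," *STOC*.

Irving, R. W. (1985): "An Efficient Algorithm for the 'Stable Roommates' Problem," *Journal of Algorithms*, 6.

Knuth, D. E. (1976): *Mariages stables*, Presses de l'Université de Montréal.

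Ng, C. and D. S. Hirschberg (1990): "Lower Bounds for the Stable Marriage Problem and Its Variants," *SIAM Journal on Computing*, 19.

Rosenbaum, W. (2025): "A Quadratic Lower Bound for Stable Roommates Solvability," arXiv:2502.06464.

Segal, I. (2007): "The Communication Requirements of Social Choice Rules and Supporting Budget Sets," *Journal of Economic Theory*, 136.

Tan, J. J. M. (1991): "A Necessary and Sufficient Condition for the Existence of a Complete Stable Matching," *Journal of Algorithms*, 12.

Wilson, L. B. (1972): "An Analysis of the Stable Marriage Assignment Algorithm," *BIT*, 12.

Yao, A. C. (1977): "Probabilistic Computations: Toward a Unified Measure of Complexity," *FOCS*.

## Appendix A. Omitted Proofs

### A.1 Proof of Lemma 1

Let $N$ be the least power of two with $N\ge n$. Process the closed edges one at a time. For the current edge, call a dyadic square in $\{0,\dots,N-1\}^2$ *likely* if it contains the edge's pair of labels with posterior probability at least $1/S$.

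There are at most $S$ likely squares of each size. The maximal unlikely squares and the likely unit squares therefore partition the grid into $O(S\log n)$ parts. Binary search over their boundaries finds the correct part with $O(\log S)$ comparisons.

Let $\ell$ be the side of that part. If $\ell\ge S$, assign class $\ell$ and find $I_e$ and $J_e$ with $2\log S$ more comparisons. Otherwise open the edge, by binary insertion within its known ranges of labels.

With probability $1-o(1/n)$, no agent has more than $\Lambda^2$ edges with the same label. In that case each insertion costs $O(\log(S\Lambda^2))=O(\log S)$, and (a) holds.

For (b), fix $\sigma$ slots, of which $\sigma_v$ belong to agent $v$. Given the past, edge $(m,w)$ receives class $\ell$ with both ends in these slots with probability at most $\sigma_m\sigma_w/S$. The number $Y$ of such edges thus satisfies $\mathbb E[2^Y]\le e^{\sigma^2/S}$. It exceeds the bound in (b) with probability at most $n^{-10\sigma}$.

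There are at most $n^{2\sigma}$ choices of slots for each class, so (b) fails with probability $o(1/n)$. Give up if (a) or (b) fails. ∎

### A.2 Proof of Lemma 3

Write $\mu=\mu_X$.

**Step 1: Finding a stable matching.** Initially each agent *accepts* the partners that are at least as good as the given partner. The rest are kept in a heap. This costs $O(n^2)$ comparisons.

An edge is *live* if both ends accept it, and we keep the live edges sorted. A live edge between two agents whose given partners are correct belongs to $\mu$. So at most $n+2kn$ edges are live initially.

Compute a stable matching $\nu$ of the live edges. If $\nu$ is perfect, it is stable in the whole market, since every other edge is worse than $\nu$ for an end that does not accept it. Otherwise, let every unmatched agent accept one more partner, if any remains, and repeat.

**Claim.** At least half of the unmatched agents do not yet accept their $\mu$-partners.

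The unmatched agents are the ends of the alternating paths of $\mu\cup\nu$. Consider such a path, with $j$ edges of $\nu$ and $j+1$ edges of $\mu$. Call an agent on it *eager* if the agent accepts the $\mu$-partner and prefers $\mu$ to $\nu$. Each $\nu$-edge has an eager end, since $\mu$ is stable. Each $\mu$-edge has at most one, since $\nu$ is stable among the live edges. Hence at most one end of the path is eager, which proves the claim.

At most $2k$ agents initially fail to accept their $\mu$-partners. By the claim, there are at most $4kn$ additions in total. Each costs $O(\log n)$ comparisons. At the end, the sum of the men's ranks in $\nu$ exceeds that in $\mu$ by at most $5kn$.

**Step 2: Reaching $\mu$.** Let each woman point to her favorite among the men who prefer her to their partners, if there is one. Let each man point to his partner. If there is a cycle, give each woman on it the man she points to.

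The men on the cycle gain. Each woman on it gets the best man who wanted her, so stability is preserved.

A cycle exists whenever $\nu\ne\mu$. Indeed, a woman $w$ with $\nu(w)\ne\mu(w)$ is wanted by $\mu(w)$, so she points to a man at least as good. His partners in $\mu$ and $\nu$ differ, since otherwise he would block $\mu$ with $w$. The pointers therefore never leave the agents on whom $\mu$ and $\nu$ differ.

Maintain the edges that men prefer to their partners in heaps at both ends, with the worst on top for men and the best on top for women. Building the heaps costs $O(n^2)$, and there are at most $5kn$ deletions. ∎

### A.3 Proof of Lemma 4

Call the given cover *old*. We build a new cover for each class $\ell$, and join these under a root with no owners. Fix $\ell$, and put
$$R=\delta^{-1/8},\quad L=R^{\varepsilon/100},\quad q=1+\Big\lfloor\frac{2\log n}{\log L}\Big\rfloor,\quad\theta=\frac{\Lambda^4\ell}{nS},\quad\xi=\frac{(1+z)\sqrt S}{n\ell}.$$
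Then $2^{(\log n)^{2/3}}\le L\le R^{1/100}$ and $R\le S^{1/32}$. In particular, $L$ exceeds every fixed power of $\Lambda$, and $(10\log n)^{2q}=o(\Lambda)$.

Let $K\ge1$ be least with $R^K\ge n/\ell$. For $0\le k\le K$, put
$$T_k=R^k,\qquad\rho_k=\Lambda/T_k,\qquad p_k=L\rho_k,\qquad D_k=n/(\Lambda^3T_k).$$
Note that $T_k<Rn/\ell$, that $D_k\ge\Lambda^2\ell/S$, and that $n\rho_k/D_k=\Lambda^4$.

Steps 1–3 develop three tools. Step 4 gives the construction, and Steps 5–7 analyze it.

#### Step 1: Trimming

Scenario $a$ **colors** $e=(m,w)$ with $+$ if $r_m(a)>I_e$ and $r_w(a)>J_e$. It colors $e$ with $-$ if $r_m(a)<I_e$ and $r_w(a)<J_e$. Otherwise it leaves $e$ uncolored. It **agrees** on $e,e'$ if it gives both the same color.

A set $E$ has **width** at most $\rho$ for a family $\mathcal F$ of scenarios if, for all $e,e'\in E$, the members of $\mathcal F$ that fail to agree on $e,e'$ have total probability at most $\rho$. Let $h(E)$ be the number of agents that $E$ meets.

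**Claim 1.** Let $E$ consist of edges of class $\ell$, and let $D\ge\Lambda^2\ell/S$. There is a subset $E^\circ$, omitting at most $8D\,h(E)$ edges, with the following properties.

- If $E^\circ\neq\emptyset$, then $|E|\ge D^2$.
- If $E$ has width at most $\rho$ for $\mathcal F$, the members of $\mathcal F$ that are not quiet on $E^\circ$ have probability at most $|E|\rho/D^2$.

*Proof.* Call an edge *central* in a set if, at each end, at least $D$ edges of the set have earlier blocks and at least $D$ have later blocks. By Lemma 1(a), at most $4D$ edges fail this test at each agent. Let $E'$ be the central edges of $E$, and let $E^\circ$ be the central edges of $E'$.

Take $(m,w)\in E^\circ$. At least $D$ edges $(m,w')\in E'$ have earlier blocks at $m$. Each of them is preceded at $w'$ by the blocks of at least $D$ edges of $E$. The women $w'$ are distinct, so this gives at least $D^2$ edges. If $a$ reaches $(m,w)$, then (1), applied to the edges $(m,w')$, shows that $a$ colors none of these with $-$.

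Symmetrically, if $a$ awaits an edge of $E^\circ$, there are at least $D^2$ edges that it does not color with $+$. Fix $e_0\in E$. A scenario that is not quiet on $E^\circ$ thus fails to agree on $e_0,e$ for at least $D^2$ edges $e\in E$. Markov's inequality finishes the proof. ∎

#### Step 2: Peeling

A **sample at rate $\lambda$** from a family is a Poisson process on that family with intensity $\lambda P$. It misses a given subset of probability at least $\Lambda/\lambda$ with probability at most $e^{-\Lambda}$.

To **peel** $E$ for $\mathcal F$, use $q$ independent samples from $\mathcal F$ at rate $\lambda$, one for each depth of the following recursion.

1. Fix $e_0\in E$. Let $\mathcal K$ be the members of $\mathcal F$ that fail to agree on $e_0,e$ for at least $|E|/L$ edges $e\in E$.
2. Take the members of this depth's sample outside $\mathcal K$, in random order. Discard the edges that any of them leaves uncolored.
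3. Each of them in turn removes, as one group, the remaining edges that it colors differently from $e_0$.
4. The edges left form a **core** $C$. Put $\mathcal K(C)=\mathcal K$, and recurse on each nonempty group.

Each group has fewer than $|E|/L$ edges, so $q$ samples suffice.

**Claim 2.**

- (a) If $E$ has width at most $\rho$ for $\mathcal F$, then $P(\mathcal K(C))\le L\rho$ for every core $C$.
- (b) Except with probability $n^{O(1)}e^{-\Lambda}$, every core $C$ has width at most $2\Lambda/\lambda$ for $\mathcal F\setminus\mathcal K(C)$.
- (c) If $\lambda\le n^2$, then $\mathbb E\sum_Ch(C)\le(10\log n)^qh(E)$.

*Proof.* Part (a) is Markov's inequality, since subsets inherit width bounds.

For (b), suppose the members of $\mathcal F\setminus\mathcal K$ that fail to agree on $e_0,e$ have probability at least $\Lambda/\lambda$. Then $e$ stays in the core with probability at most $e^{-\Lambda}$. Take a union bound, and compare any two edges of the core through $e_0$.

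For (c), fix an agent $v$ and consider the sampled scenarios that color $e_0$ with $-$. One of them removes an edge at $v$ only if its label at $v$ exceeds the labels of all those before it. The expected number of such records is at most $1+\ln(1+\lambda)$. The color $+$ is symmetric. So each depth multiplies the expected sum of $h$ by at most $3+2\ln(1+\lambda)\le10\log n$. ∎

#### Step 3: A local counting identity

A *point* is a pair $(v,t)$ of an agent and a time. Scenario $a$ **passes** it if $t_v(a)>t$, and **separates** two points if it passes exactly one. The points of $b$ are the pairs $(v,t_v(b))$, so each edge of $b$ has two points.

A **cell** $Q$ is a finite collection of disjoint open segments on the agents' time axes, together with disjoint **links**. A link pairs an endpoint of a man's segment with an endpoint of a woman's segment, both left or both right. An edge of $b$ is **inside** $Q$ if both its points are in $Q$. The other points of $b$ in $Q$ are **loose**. Define:

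- $u_Q$, the number of unlinked endpoints;
- $f_Q(a)$, the number of loose points of $a$ plus the number of links that $a$ separates;
- $s_Q(a,b)$, the number of edges of either scenario that are inside $Q$ and separated by the other;
- $o_Q(a,b)$, the number of those edges that object to the other scenario.

**Claim 3.** $s_Q(a,b)\le2o_Q(a,b)+f_Q(a)+f_Q(b)+u_Q$.

*Proof.* Consider the agents $v$ whose later time $\max(t_v(a),t_v(b))$ lies in $Q$. Let $\Delta$ be the number of such men minus the number of such women.

An edge of $b$ inside $Q$ contributes $\mathbf 1[t_m(b)>t_m(a)]-\mathbf 1[t_w(b)>t_w(a)]$ to $\Delta$. This is $-1$ if it objects to $a$, is $+1$ if it is separated without objecting, and is $0$ otherwise. The same holds for the edges of $a$. Hence $\Delta$ differs from $s_Q-2o_Q$ by at most the number of loose points.

Now let $\varphi$ be the indicator that neither scenario passes a point. A segment contains the later time exactly when $\varphi$ is $0$ at its left end and $1$ at its right end. So $\Delta$ is a signed sum of $\varphi$ over the endpoints. The two terms of a link cancel unless $a$ or $b$ separates it. Thus $|\Delta|$ is at most $u_Q$ plus the number of separated links. ∎

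#### Step 4: The construction

We build cells on levels $0,\dots,K-1$. Each cell $Q$ is a node of the new cover. It carries an edge set $F_Q$ and a family $\mathcal K_Q\subseteq\mathcal B_Q$.

The root cell consists of the full axes, with their infinite endpoints linked in pairs. It carries all closed edges of class $\ell$ and all scenarios.

Every cell will be described by a list of *conditions* $(\omega,\pm)$, where $\omega$ is a scenario. Up to finitely many points, the cell consists of the points that each listed $\omega$ passes (for $+$) or does not pass (for $-$). Each listed $\omega$ colors all of $F_Q$ with its sign. Two cells on the same level have opposite conditions for some $\omega$. This has two consequences.

- By Lemma 2, an edge of $F_Q$ is inside $Q$ in every scenario that contains it.
- At each agent, the sets $F_Q$ of one level span disjoint ranges of labels.

On level $k$, let $A_k=\sum_Q\int_{\mathcal K_Q}f_Q\,dP$ and $B_k=\sum_Qu_Q$. We maintain three invariants:

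- **(I1)** $P(\mathcal K_Q)\le p_k$, $\;P(\mathcal B_Q)\le2p_k$, and $|F_Q|\le L^3D_k^2$.
- **(I2)** $\sum_Qh(F_Q)\le n\Lambda T_k$.
- **(I3)** $Z_k:=1+z+p_kA_k+p_k^2B_k\le L^{9k+2}(1+z)$.

They hold at the root, where $f_Q\le2$ and $u_Q=0$. For $k<K$ we have $R^k\le n$, so (I3) gives $Z_k\le S^{1/10}(1+z)$.

We also track the old cover. Every old node **sits** at the root cell, and it will sit at no more than one cell per level. Two scenarios are **tied in $Q$** if some old node sitting at $Q$ ties them.

To process a cell $Q$ on level $k$, write $T,\rho,p,D$ for the parameters of level $k+1$. All trimming uses this $D$, and trimmed edges are discarded.

1. *Attach rare edges.* Let $\mathcal G_Q$ consist of the $a\in\mathcal K_Q$ such that the members of $\mathcal K_Q$ tied with $a$ in $Q$ have probability at most $p_k/R^6$. Attach to $Q$ every $e\in F_Q$ with $P(e\in a,\ a\in\mathcal G_Q)<\xi$.

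2. *Sample.* From $\mathcal G_Q$ draw one sample at rate $T$ and $q$ samples at rate $L^3T$. Let $\Omega$ be their union. Also draw $q$ samples at rate $R^3T$. Let $\mathcal A_Q$ be the members of $\mathcal G_Q$ tied in $Q$ with no member of $\Omega$. The rest of $\mathcal B_Q$ are the owners of $Q$.

3. *Slice and peel.* Discard the unattached edges that a member of the first sample leaves uncolored. Group the others by their colors under that sample. Peel each group for $\mathcal G_Q$ at rate $L^3T$.

4. *Create children.* Each core $C$ with $C^\circ\ne\emptyset$ gives a child of $Q$. Its set $\mathcal B$ consists of the members of $\mathcal A_Q$ that lie in $\mathcal K(C)$ or are not quiet on $C^\circ$.
   - If $|C|\le L^3D^2$, the core is *small*. The child is a cell carrying $C^\circ$ and $\mathcal K(C)\cap\mathcal A_Q$. If $k+1=K$, we discard it instead.
   - Otherwise the core is *large*, and the child's owners are $\mathcal K(C)\cap\mathcal A_Q$. Peel $C^\circ$ for $\mathcal G_Q\setminus\mathcal K(C)$ at rate $R^3T$. For each resulting core $C'$, attach $C'^\circ$, if nonempty, to a leaf below the child. At that leaf, $\mathcal B=\mathcal O$ consists of the child's non-owners that are not quiet on $C'^\circ$.

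5. *Abandon.* If two members of $\Omega$ are tied in $Q$, discard all children of $Q$ and their edges.

The conditions of a child cell are those of $Q$, together with the color tests that led to its core. These tests use only members of $\Omega$. To form the child cells, cut the segments of $Q$ at the times of all members of $\Omega$. Each child receives the pieces that satisfy its conditions.

Keep each link of $Q$ that no member of $\Omega$ separates. For each edge of an $\omega\in\Omega$ that is inside $Q$ and is separated by no other member, link its two new left endpoints, and link its two new right endpoints. Linked pieces are passed by the same members of $\Omega$, so they stay together.

An edge of $a$ separated by $\omega$ creates at most two loose points. An edge of $\omega$ separated by $a$ creates at most two separated links. Summing over the child cells $Q'$ gives
$$\sum_{Q'}f_{Q'}(a)\le f_Q(a)+2\sum_{\omega\in\Omega}s_Q(a,\omega).\tag{3}$$
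A link separated by $\omega$, or a loose point of $\omega$, creates two unlinked endpoints. An edge of $\omega$ separated by $\omega'$ creates four. Hence
$$\sum_{Q'}u_{Q'}\le u_Q+2\sum_{\omega\in\Omega}f_Q(\omega)+4\sum_{\{\omega,\omega'\}\subseteq\Omega}s_Q(\omega,\omega').\tag{4}$$

Finally, suppose an old node $c$ sits at $Q$ and every $\omega\in\Omega$ is quiet on $E_c$. Give $\omega$ the sign $-$ if it reaches no edge of $E_c$, and $+$ otherwise. Then $c$ sits at the child cell, if any, whose new conditions agree with these signs. In all other cases $c$ sits at no child of $Q$.

#### Step 5: Untied scenarios separate few edges

**Claim 4.** Suppose a member of $\mathcal K_Q$ owns the old node $c$, and some scenario has an edge of $E_c$ inside $Q$. Then $c$ sits at $Q$.

*Proof.* We use induction on the level. The claim holds at the root. Let the hypothesis hold for a child cell $Q'$ of $Q$, with owner $a\in\mathcal K_{Q'}\subseteq\mathcal A_Q$. By induction, $c$ sits at $Q$.

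Suppose some $\omega\in\Omega$ is not quiet on $E_c$. If $\omega\in\mathcal B_c$, then $c$ ties $a$ and $\omega$. Otherwise $\omega$ owns an ancestor $c'$ of $c$. By induction $c'$ sits at $Q$, and it ties $a$ and $\omega$. Both cases contradict $a\in\mathcal A_Q$.

So every $\omega\in\Omega$ receives a sign. If the sign is $-$, then $\omega$ does not pass the man's point of the given edge. If it is $+$, then $\omega$ awaits no edge of $E_c$, so it passes the woman's point. Both points satisfy the conditions of $Q'$. Hence the signs agree with those conditions. ∎

Let $a,b\in\mathcal G_Q$ be untied in $Q$, and let an edge $e$ of $b$ inside $Q$ object to $a$. By Lemma 2 and Claim 4, $(a,b,e)$ leaks in the old cover.

Let $H$ be the sum, over the cells of level $k$, of the integral of $s_Q$ over the pairs in $\mathcal G_Q\times\mathcal G_Q$ that are untied in $Q$. These cells are disjoint, so Claim 3 gives
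$$H\le4z+2p_kA_k+p_k^2B_k\le4Z_k.\tag{5}$$

#### Step 6: Choosing the samples

Fix the construction up to level $k$. We bound the expectations of four quantities, each summed over that level. Let $\lambda=T(1+qL^3)$ be the rate of $\Omega$. Then $\lambda p\le\Lambda^2L^4$ and $\lambda p_k\le R^2$.

*(i) Edges discarded as uncolored or abandoned.* For an unattached $e\in F_Q$, let $\gamma_e$ be the probability of the $a\in\mathcal G_Q$ with $r_m(a)<I_e$ and $r_w(a)>J_e$. By (1), and since $e$ is not heavy, the members of $\mathcal G_Q$ that leave $e$ uncolored have probability at most $\theta+\gamma_e$.

A scenario counted by $\gamma_e$ separates $e$ in every $b$ that contains $e$. The $b\in\mathcal G_Q$ that contain $e$ have probability at least $\xi$. Each of them is tied in $Q$ with a subset of $\mathcal G_Q$ of probability at most $p_k/R^6$. Therefore
$$\sum_e\gamma_e\le H/\xi+n^2p_k/R^6.$$
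All samples together have rate at most $\Lambda R^3T\le\Lambda S^{1/8}n/\ell$. By (5), the expected number of uncolored edges is at most
$$n^2\left(\Lambda^5S^{-7/8}+4\Lambda S^{1/8+1/10-1/2}+\Lambda^2L/R^2\right).$$
A cell is abandoned with probability at most $(\lambda p_k)^2/R^6\le R^{-2}$. The total expectation is thus at most $n^2/\Lambda^2$.

*(ii) The sum of $h(C)$ over the cores of both peelings.* In slicing, a sampled scenario adds at most one group at an agent. It does so only if its label lies in the range that $F_Q$ spans there. These ranges are disjoint, so after slicing the expected sum of $h$ is at most $n\Lambda T_k+2nT\le3nT$. By Claim 2(c), the expected sum over the cores is at most $6nT(10\log n)^{2q}\le n\Lambda T/10$.

*(iii) The quantity $Z_{k+1}$.* We apply (3) only to $a\in\mathcal A_Q$, and (4) only to cells that are not abandoned. So only untied pairs occur. The first and second moment formulas for a Poisson process give
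$$\mathbb EA_{k+1}\le A_k+2\lambda H,\qquad\mathbb EB_{k+1}\le B_k+2\lambda A_k+2\lambda^2H.$$
With (5), this yields $\mathbb EZ_{k+1}\le20\Lambda^4L^8Z_k\le L^9Z_k/10$.

*(iv) The weight due to the owners in $\mathcal K_Q$.* Let $\beta_Q$ be the probability that two independent scenarios lie in $\mathcal K_Q$ and are tied in $Q$. Each old node sits at no more than one cell of the level, so $\sum_Q\beta_Q\le2\delta$. Moreover,
$$P(\mathcal K_Q\setminus\mathcal G_Q)\le R^6\beta_Q/p_k,\qquad\mathbb E\,P(\mathcal G_Q\setminus\mathcal A_Q)\le\lambda\beta_Q.$$
Since $P(\mathcal B_Q)\le2p_k$, the expected weight is at most $8R^6\delta=8/R^2$.

By Markov's inequality, with probability at least $3/5$ all four quantities are within ten times these bounds. Except with probability $n^{O(1)}e^{-\Lambda}$, every sliced group has width at most $\rho$ for $\mathcal G_Q$, and Claim 2(b) holds in every peeling. Fix samples with all these properties. Then (I2) and (I3) hold on level $k+1$.

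#### Step 7: The totals

*Weight.* Let $C$ be a core of the first peeling. By Claims 1 and 2, $P(\mathcal K(C))\le p$, and the other members of the child's set $\mathcal B$ have probability at most
$$d_C:=\frac{2\rho|C|}{L^3D^2}.$$
For a small core $d_C\le2\rho\le p$, which proves (I1).

The cores are disjoint and $n\rho/D=\Lambda^4$, so $p\sum_Cd_C\le2\Lambda^8/L^2$. The owners not counted in (iv) contribute as follows.

- At the new cells $Q'$, the owners outside $\mathcal K_{Q'}$ contribute at most $2p\sum_Cd_C\le4\Lambda^8/L^2$.
- There are at most $n^2/(L^3D^2)$ large cores. Each contributes at most $p(p+d_C)$, for a total of at most $\Lambda^8/L+2\Lambda^8/L^2$.
- There are at most $n^2/D^2$ leaves, by Claim 1. The core of a leaf has $|C'|\le|F_Q|\le L^3R^2D^2$. By Claims 1 and 2, its set $\mathcal B$ has probability at most
$$\frac{2\rho}{L^2}+\frac{|C'|}{D^2}\cdot\frac{2\rho}{R^3}\le\frac{3\rho}{L^2}.$$
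The leaves thus contribute at most $9\Lambda^8/L^4$.

Together with (iv), each level adds weight at most $2\Lambda^8/L$. There are at most $\log n$ classes, and $K+3\le\log n$. The joined cover therefore has at most $\log n$ levels and weight at most $\Lambda^9/L=\Lambda^9\delta^{\varepsilon/800}$.

*Leak.* Leaves have no non-owners. An edge attached to a cell contributes at most $\theta\xi=\Lambda^4(1+z)/(n^2\sqrt S)$, because $\mathcal A_Q\subseteq\mathcal G_Q$. Summing over at most $n^2$ edges gives the stated bound.

*Omitted edges.* Each level loses at most $10n^2/\Lambda^2$ edges under (i). By Claim 1 and (ii), it loses at most $8D\cdot n\Lambda T=8n^2/\Lambda^2$ more by trimming.

It remains to count the small cores discarded when $k+1=K$. Here $n/\ell\le T\le Rn/S$. Let $\sigma_C$ be the number of $\ell$-slots that $C$ meets. These cores span disjoint ranges at each agent, and there are at most $4n^2/\ell$ slots. Hence
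$$\sum_C\sigma_C\le\sum_Ch(C)+4n^2/\ell\le2n\Lambda T.$$
By Lemma 1(b), either $|C|\le20\sigma_C\log n$ or $|C|\le4\sigma_C^2/S$. In the second case, $|C|\le L^3D^2$ gives $|C|\le2\sigma_CL^{3/2}D/\sqrt S$. Therefore
$$\sum_C|C|\le2n\Lambda T\left(20\log n+\frac{2L^{3/2}D}{\sqrt S}\right)\le n^2\left(\frac{40\Lambda R\log n}{S}+\frac{4L^{3/2}}{\Lambda^2\sqrt S}\right)\le\frac{n^2}{\Lambda^2}.$$
Over all classes and levels, at most $19n^2\log^2n/\Lambda^2\le n^2/\Lambda$ edges are omitted. ∎
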